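\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
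\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oin}{\omega_{\mathrm{in}}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}

\title[Large Deviations for 2D Euler beyond Yudovich]{Large Deviations in
$L^\infty_tL^2_x$ for the stochastic 2D Euler equations beyond Yudovich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero-noise limit of the two-dimensional Euler equations with
vorticity in $L^1_x\cap L^p_x$, $2\le p<\infty$, driven by rough transport
noise. The stochastic equation is well posed, whereas the limit equation can
have many solutions. We prove a full Large Deviations Principle in
$L^\infty_tL^2_x$ for noises at the rough end of the Kraichnan family: a fixed
noise with logarithmically corrected spectrum if $p>4$, and Kraichnan noise
whose H\"older exponent vanishes arbitrarily slowly if $p\ge2$. The rate
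function vanishes at every weak solution, so none is selected at the
exponential scale. For a fixed positive H\"older exponent we obtain matching
bounds at paths with some Sobolev regularity. Following Crippa, Luongo and
Pappalettera, we reach the strong topology through the norm balance of
renormalized solutions. The lower bound comes from a feedback control with a
moving frequency cutoff and requires no uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effect of a small random perturbation on the
Euler equations
\begin{align}\label{eq:euler}
\begin{cases}
\partial_t\omega+(K*\omega)\cdot\nabla\omega=f,\\
\omega|_{t=0}=\oin,
\end{cases}
\end{align}
on $[0,T]\times\R^2$, where $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot--Savart
kernel. Throughout, $p\in[2,\infty)$, $\oin\in L^1_x\cap L^p_x$, and
$f\in L^1_t(L^1_x\cap L^p_x)$ is a deterministic force, possibly zero. We write
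$\|\cdot\|_q$ for the norm of $L^q_x$ and $\langle\cdot,\cdot\rangle$ for the
$L^2_x$ pairing.

Weak solutions in $L^\infty_t(L^1_x\cap L^p_x)$ exist \cite{DM87}, and all of
them are renormalized in the sense of DiPerna and Lions \cite{DL89}. Uniqueness
holds for bounded vorticity \cite{Yud63} but fails for finite $p$. This was
proved by Vishik with a force \cite{Vis18,ABC24}, and examples without force
have appeared in the recent preprints \cite{Coi26,Cho26,HQSZ26}. Hence, in
contrast with the linear transport equation, renormalization does not single
out a solution of \eqref{eq:euler}.

Rough transport noise does restore uniqueness \cite{CM23,BG26}. The next
question in Flandoli's programme \cite{Fla11}, recalled in the introduction of
\cite{GL23}, is which solutions survive when the noise is removed. For the
linear transport equation, Crippa, Luongo and Pappalettera \cite{CLP25} proved
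that the limit is the renormalized solution, and that every other weak solution
is exponentially unlikely, by a Large Deviations Principle (LDP). To our
knowledge the Large Deviations problem for \eqref{eq:euler} with unbounded
vorticity has remained open. The obstacle is the lower bound. It is normally
deduced from uniqueness for the controlled equation, which here fails even when
the control is zero.

We now describe the noise. Let $\HH$ be the space of divergence-free fields in
$(L^2_x)^2$, $\Pi$ the orthogonal projection onto $\HH$, and $\cW$ a
cylindrical Wiener process in $\HH$. For $\alpha,\gamma\ge0$ let
$A_{\alpha,\gamma}$ be the Fourier multiplier with symbol
\begin{align*}
a_{\alpha,\gamma}(\xi):=\langle\xi\rangle^{-1-\alpha}\log^{-\gamma}(e+|\xi|),
\qquad\langle\xi\rangle:=(1+|\xi|^2)^{1/2}.
\end{align*}
We set $W:=A_{\alpha,\gamma}\cW=\sum_k\sigma_kW^k$, where the $\sigma_k$ are
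the images of an orthonormal basis of $\HH$. For $\gamma=0$ and
$\alpha\in(0,1)$ this is the Kraichnan noise of \cite{CM23,BG26,CLP25}.
Logarithmic corrections of this kind were used in \cite{GL23}. The field $W$
has finite variance exactly when $a_{\alpha,\gamma}\in L^2$, that is, when
$\alpha>0$ or $\gamma>1/2$. In that case
$\sum_k\sigma_k\otimes\sigma_k=(8\pi^2)^{-1}\|a_{\alpha,\gamma}\|_2^2\,
\mathrm{Id}$. Adding to \eqref{eq:euler} the Stratonovich term
$\eps\circ dW\cdot\nabla\omega$ and an optional viscosity $\nu\ge0$ leads to
the It\^o equation
\begin{align}\label{eq:spde}
d\omega+(K*\omega)\cdot\nabla\omega\,dt
+\eps\sum_k\sigma_k\cdot\nabla\omega\,dW^k=(\kappa\Delta\omega+f)\,dt,
\qquad\kappa:=\nu+\frac{\eps^2\|a_{\alpha,\gamma}\|_2^2}{16\pi^2}.
\end{align}
A solution is an adapted process, on a filtered probability space carrying
$\cW$, that is weakly continuous in $L^2_x$, is bounded in $L^1_x\cap L^p_x$ by
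a deterministic constant, and satisfies \eqref{eq:spde} in the sense of
distributions.

\begin{prop}\label{prop:wp}
Let $0\le\alpha<1-1/p$ and $\gamma\ge0$, with $a_{\alpha,\gamma}\in L^2$, and
let $\eps>0$, $\nu\ge0$. Then \eqref{eq:spde} has a probabilistically strong
solution with datum $\oin$, which is unique pathwise and in law. Almost surely,
for all $t\in[0,T]$ and $q\in\{1,p\}$,
\begin{align}\label{eq:apriori}
\|\omega_t\|_q\le\|\oin\|_q+\|f\|_{L^1_tL^q_x},\qquad
\|\omega_t\|_2^2\le\|\oin\|_2^2+2\int_0^t\langle f_\tau,\omega_\tau\rangle\,d\tau.
\end{align}
\end{prop}

For $\gamma=0$ and finite energy this is essentially contained in
\cite{CM23,BG26}. The Appendix adapts their argument to our setting.

\subsection{Main results}\label{ssec:main}
Fix $\alpha\in[0,1-1/p)$ and $\gamma\ge0$. We denote by $\omega^\eps$ the
solution of \eqref{eq:spde} with noise $A_{\alpha_\eps,\gamma}\cW$, viscosity
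$\nu_\eps\ge0$ and datum $\oin^\eps$, and by $\kappa_\eps$ the corresponding
value of $\kappa$. Our standing assumption is that, as $\eps\downarrow0$,
\begin{align}\label{eq:regime}
\alpha\le\alpha_\eps\to\alpha,\qquad\kappa_\eps\to0,\qquad
\oin^\eps\to\oin\ \text{ in }L^1_x\cap L^p_x.
\end{align}
Only small $\eps$ will be considered. The basic example is a fixed noise, no
viscosity and a fixed datum. We abbreviate $A:=A_{\alpha,\gamma}$ and
$A_\eps:=A_{\alpha_\eps,\gamma}$.

Let $R:=1+\|\oin\|_{L^1_x\cap L^p_x}+\|f\|_{L^1_t(L^1_x\cap L^p_x)}$. The set
$\mathcal B:=\{\rho:\|\rho\|_1\le R,\ \|\rho\|_p\le R\}$ is compact and
metrizable for the weak topology of $L^2_x$. Hence
$\cE:=C([0,T];\mathcal B)$ is Polish, and $\omega^\eps$ is an $\cE$-valued
random variable. As in \cite{CLP25}, $\sE$ denotes the same set with the
stronger, non-separable distance
\begin{align*}
d(\omega,\omega'):=\sup_{t\in[0,T]}\|\omega_t-\omega'_t\|_2.
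\end{align*}
By interpolation, the $L^\infty_tL^q_x$ distance gives the same topology for
every $q\in(1,p)$. Balls of $\sE$ are Borel sets of $\cE$, because
$d(\cdot,\omega')$ is lower-semicontinuous on $\cE$.

The Cameron--Martin space is $\cH:=A\HH$, with norm
$\|g\|_\cH:=\|A^{-1}g\|_2\ge\|g\|_{H^1_x}$. For $g\in L^2_t\cH$ we consider
weak solutions $\omega\in\cE$ of the controlled equation
\begin{align}\label{eq:skeleton}
\partial_t\omega+(K*\omega+g)\cdot\nabla\omega=f,\qquad\omega|_{t=0}=\oin,
\end{align}
and we define, with $\inf\emptyset=\infty$,
\begin{align*}
I(\omega):=\inf\Big\{\tfrac12\|g\|^2_{L^2_t\cH}\ :\
\omega\text{ solves \eqref{eq:skeleton} with control }g\Big\}.
\end{align*}

\begin{definition}
We say that the upper bound holds if, for every Borel set $\Gamma$ of $\cE$,
\begin{align}\label{eq:upper}
\limsup_{\eps\downarrow0}\eps^2\log\PP(\omega^\eps\in\Gamma)
\le-\inf_{\overline\Gamma}I,
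\end{align}
where the closure is taken in $\sE$. We say that the lower bound holds at
$\omega^*\in\sE$ if
\begin{align}\label{eq:lower}
\liminf_{\eps\downarrow0}\eps^2\log\PP\big(d(\omega^\eps,\omega^*)<\delta\big)
\ge-I(\omega^*)\qquad\text{for every }\delta>0.
\end{align}
The LDP on $\sE$ holds if $I$ has compact sublevels in $\sE$, the upper bound
holds, and the lower bound holds at every point of $\sE$.
\end{definition}

Our main result places no restriction on the paths, and none on the data beyond
integrability.

\begin{thm}\label{thm:main}
Assume \eqref{eq:regime} with $\alpha=0$ and $0\le\gamma\le1-2/p$. Then
$\{\omega^\eps\}$ satisfies the LDP on $\sE$ with speed $\eps^2$ and rate
function $I$.
\end{thm}

Two cases deserve mention. In both, $\nu_\eps$ may be zero or tend to zero at
any rate.
\begin{itemize}
\item If $p>4$ and $1/2<\gamma\le1-2/p$, we may take $\alpha_\eps\equiv0$. The
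noise $W$ is then independent of $\eps$.
\item If $p\ge2$ and $\gamma=0$, the theorem applies to Kraichnan noise with
any exponents $\alpha_\eps\to0$ such that $\eps^2/\alpha_\eps\to0$. Here
$\cH=H^1_x\cap\HH$.
\end{itemize}

For smoother noises, including Kraichnan noise with a fixed exponent, we prove
the upper bound in full and the lower bound on classes of paths that still
contain non-unique solutions.

\begin{thm}\label{thm:general}
Assume \eqref{eq:regime}. Then $I$ has compact sublevels in $\sE$ and the upper
bound holds. The lower bound holds at $\omega^*$ in each of the following
cases:
\begin{enumerate}[(i)]
\item $\alpha=0$, $\gamma\le p/2-1$, and $\omega^*$ is a weak solution of
\eqref{eq:euler};
\item $0<\alpha<1-2/p$, $\omega^*\in L^\infty_tH^s_x$ and $f\in L^1_tH^s_x$ for
some $s\in(s_*,1]$, where
\begin{align*}
s_*:=\alpha\,\frac{2-\alpha-2/p}{1-2/p}<1.
\end{align*}
\end{enumerate}
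\end{thm}

Let $\mathcal Z$ be the set of all weak solutions of \eqref{eq:euler} in
$L^\infty_t(L^1_x\cap L^p_x)$. We call $\omega^*$ \emph{accessible} if
$\eps^2\log\PP(d(\omega^\eps,\omega^*)<\delta)\to0$ for every $\delta>0$.

\begin{cor}\label{cor:selection}
Under \eqref{eq:regime},
$\limsup_{\eps\downarrow0}\eps^2\log\PP(d(\omega^\eps,\mathcal Z)\ge\delta)<0$
for every $\delta>0$. Moreover:
\begin{enumerate}[(i)]
\item If $\alpha=0$ and $\gamma\le p/2-1$, every element of $\mathcal Z$ is
accessible.
\item For Kraichnan noise with any fixed $\alpha\in(0,1)$, there are $p$, $T$
and $f$ such that \eqref{eq:euler} with $\oin=0$ has uncountably many
accessible solutions.
\end{enumerate}
\end{cor}

Thus a noise that makes the Euler equations well posed need not rank their
solutions at speed $\eps^2$. Two questions are left open. For fixed $\alpha>0$
we do not know whether the lower bound holds at every path, see
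Remark~\ref{rmk:alpha}. We also do not identify the limit in law of
$\omega^\eps$. Some solutions could be excluded at a slower exponential rate,
as happens in Peano's example \cite{GHR01}.

The proofs have three ingredients.
\begin{enumerate}
\item The first is the idea of \cite{CLP25}. Noisy solutions can only lose
enstrophy, while paths of finite cost are renormalized and satisfy the exact
enstrophy balance. Near such paths, closeness in $\cE$ therefore implies
closeness in $\sE$. We observe that this does not require the limit to be
unique.
\item To reach a prescribed solution $\omega^*$ of \eqref{eq:skeleton}, we
shift the noise by $g$ plus a feedback. Below a cutoff frequency, the feedback
replaces the velocity generated by the solution with the velocity generated by
$\omega^*$. The resulting equation is close to a \emph{linear} transport
equation, whose only solution is $\omega^*$. The cost of the feedback is
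continuous on $\sE$, so the first ingredient lets us estimate it in the
deterministic limit.
\item The feedback must be small in $\cH$, although the velocities are only
known to have one derivative. We lower the cutoff at a large exponential rate
$\Lambda$. The error made above the cutoff then stays above it along particle
paths whose stretching rate is small compared with $\Lambda$. The other paths
carry little enstrophy.
\end{enumerate}

\subsection{Bibliographic discussion}
Earlier LDPs for two-dimensional inviscid flows use the weak convergence
approach \cite{BDM08} in regimes where the controlled equation is well posed.
The limit has bounded vorticity in \cite{BM12}, is smooth in \cite{BL24}, and
is parabolic in \cite{GL24}. The controlled equation of \cite{CLP25} is linear.
When uniqueness is unavailable, lower bounds for fluid models have been
restricted to subclasses of paths, typically closures of weak-strong uniqueness
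classes, see \cite{QY98,GHW23,JSW26}. For scalar conservation laws in one
dimension the difficulty can be bypassed with Young measures \cite{Mar10}. For
other aspects of non-selection we refer to \cite{ACM25}, on inviscid limits
near Vishik's solutions, and to \cite{GGS26}, on Lagrangian trajectories.

Several of our tools are borrowed. The use of norm conservation in \cite{CLP25}
builds on work on the inviscid limit \cite{CCS21}. Absorbing the Euler
nonlinearity into a transport noise by Girsanov's theorem is the strategy of
\cite{GL23}, where it is attributed to Flandoli and Malliavin. Feedback on low
modes goes back to the determining modes of \cite{FP67}, and it is combined
with Girsanov's theorem in the ergodic theory of dissipative equations
\cite{GMR17}. There the high modes are damped, whereas the Euler equations have
no finite set of determining modes \cite{TV24}. Our substitute,
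Lemma~\ref{lem:moving}, is a variant of the flow estimates of Crippa and De
Lellis \cite{CDL08}, with a time-dependent scale reminiscent of the losing
estimates of \cite{BC94}. The upper bound in $\cE$ uses the classical
exponential martingale argument, as in \cite{QY98,Mar10}.

\section{Strong Convergence to Renormalized Solutions}\label{sec:strong}

Call a vector field \emph{admissible} if it is divergence-free, belongs to
$L^2_tL^4_x$, and has gradient in $L^2_{t,x}$. Recall that
\begin{align}\label{eq:BS}
\|K*\rho\|_4\le C\|\rho\|_{4/3},\qquad
\|\nabla K*\rho\|_q\le C_q\|\rho\|_q\quad(1<q<\infty).
\end{align}
Thus $K*\omega+g$ is admissible whenever
$\omega\in L^\infty_t(L^1_x\cap L^2_x)$ and $g\in L^2_t\cH$. The next statement
combines \cite[Theorems II.2, II.3 and III.2]{DL89} with Duhamel's formula.

\begin{lem}[DiPerna--Lions]\label{lem:DL}
An admissible field $b$ has a flow $X_{\tau,t}$, $0\le\tau\le t\le T$, of
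almost everywhere invertible, measure preserving maps. For every $\tau$ and
almost every $x$, the curve $t\mapsto X_{\tau,t}(x)$ is an absolutely
continuous integral curve of $b$ starting from $x$ at time $\tau$. Set
$U_{\tau,t}\rho:=\rho\circ X_{\tau,t}^{-1}$. For $\rho_0\in L^2_x$ and
$S\in L^1_tL^2_x$, the only weak solution in $L^\infty_tL^2_x$ of
$\partial_t\rho+b\cdot\nabla\rho=S$ with datum $\rho_0$ is
\begin{align}\label{eq:duhamel}
\rho_t=U_{0,t}\rho_0+\int_0^tU_{\tau,t}S_\tau\,d\tau.
\end{align}
It belongs to $C_tL^2_x$ and satisfies
$\|\rho_t\|_2^2=\|\rho_0\|_2^2+2\int_0^t\langle S_\tau,\rho_\tau\rangle\,d\tau$.
\end{lem}

Since $U_{\tau,t}$ is an isometry of every $L^q_x$, \eqref{eq:duhamel} shows
that $\mathcal Z\subset\cE$.

For $\phi\in C^\infty_c([0,T]\times\R^2)$ and $\omega\in\cE$ define
\begin{align*}
L_\phi(\omega)&:=\langle\omega_T,\phi_T\rangle-\langle\oin,\phi_0\rangle
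-\int_0^T\Big(\langle\omega_t,\partial_t\phi_t+(K*\omega_t)\cdot\nabla\phi_t\rangle
+\langle f_t,\phi_t\rangle\Big)dt,\\
J_\phi(\omega)&:=L_\phi(\omega)-\tfrac12\|A\Pi(\omega\nabla\phi)\|_{L^2_{t,x}}^2.
\end{align*}
Then \eqref{eq:skeleton} means that
$L_\phi(\omega)=\int_0^T\langle g_t,\omega_t\nabla\phi_t\rangle\,dt$ for all
$\phi$.

\begin{lem}\label{lem:rate}
The maps $L_\phi$ and $J_\phi$ are continuous on $\cE$, and
$I=\sup_\phi J_\phi$. The infimum defining $I$ is attained when finite, and the
sublevels of $I$ are compact in $\cE$.
\end{lem}

\begin{proof}
If $\rho^n\to\rho$ in $\mathcal B$, then $\rho^n\rightharpoonup\rho$ also in
$L^{4/3}_x$. By \eqref{eq:BS}, Rellich's theorem and the bound
$a_{\alpha,\gamma}\le\langle\xi\rangle^{-1}$, for every
$\varphi\in C^\infty_c(\R^2)$ we have
\begin{align}\label{eq:compact}
K*\rho^n\to K*\rho\ \text{ in }L^2_{\rm loc},\qquad
A\Pi(\rho^n\nabla\varphi)\to A\Pi(\rho\nabla\varphi)\ \text{ in }L^2_x.
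\end{align}
Continuity of $L_\phi$ and $J_\phi$ follows by dominated convergence.

If $\omega$ solves \eqref{eq:skeleton} with $g=Av$, then $L_\phi(\omega)$ is
the $L^2_{t,x}$ product of $v$ and $A\Pi(\omega\nabla\phi)$. Hence
$J_\phi(\omega)\le\frac12\|v\|^2_{L^2_{t,x}}$. Conversely, suppose
$m:=\sup_\phi J_\phi(\omega)<\infty$. Optimizing over multiples of $\phi$ gives
$|L_\phi(\omega)|\le\sqrt{2m}\,\|A\Pi(\omega\nabla\phi)\|_{L^2_{t,x}}$. By
Riesz's theorem there is $v\in L^2_t\HH$ with
$\frac12\|v\|_{L^2_{t,x}}^2\le m$ such that $\omega$ solves
\eqref{eq:skeleton} with $g=Av$. So $I=\sup_\phi J_\phi$, the infimum is
attained, and the sublevels are closed. Finally, if $I(\omega)\le m$,
\begin{align*}
|\langle\omega_t-\omega_\tau,\varphi\rangle|
\le C_{\varphi,m}\Big(|t-\tau|^{1/2}+\int_\tau^t\|f_{t'}\|_2\,dt'\Big),
\qquad\tau\le t,
\end{align*}
and compactness follows from the Arzel\`a--Ascoli theorem.
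\end{proof}

In particular $\{I=0\}=\mathcal Z$. We next put the argument of \cite{CLP25} in
a deterministic form. For $\eta\ge0$ let
\begin{align*}
\cA_\eta:=\Big\{\omega\in\cE:\ \|\omega_t\|_2^2\le\|\oin\|_2^2
+2\int_0^t\langle f_\tau,\omega_\tau\rangle\,d\tau+\eta
\ \text{ for all }t\in[0,T]\Big\}.
\end{align*}
By \eqref{eq:apriori} and \eqref{eq:regime},
\begin{align}\label{eq:inA}
\text{for each $\eta>0$, $\omega^\eps\in\cA_\eta$ almost surely if $\eps$ is
small enough.}
\end{align}

\begin{lem}\label{lem:upgrade}
Let $\cK\subset\{I<\infty\}$ be compact in $\cE$. Then $\cK$ is compact in
$\sE$. Moreover, if $\cO\supset\cK$ is open in $\sE$, there are $\eta>0$ and a
set $\cU\supset\cK$, open in $\cE$, such that $\cU\cap\cA_\eta\subset\cO$.
\end{lem}

\begin{proof}
We first show that if $\omega^n\in\cA_{\eta_n}$, $\eta_n\to0$, and
$\omega^n\to\omega$ in $\cE$ with $I(\omega)<\infty$, then
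$d(\omega^n,\omega)\to0$. By Lemma~\ref{lem:DL}, $\omega$ belongs to
$C_tL^2_x$ and satisfies the enstrophy balance with equality. Therefore
\begin{align*}
\|\omega^n_t-\omega_t\|_2^2
&=\|\omega^n_t\|_2^2-\|\omega_t\|_2^2-2\langle\omega^n_t-\omega_t,\omega_t\rangle\\
&\le\eta_n+2\int_0^T|\langle f_\tau,\omega^n_\tau-\omega_\tau\rangle|\,d\tau
+2|\langle\omega^n_t-\omega_t,\omega_t\rangle|.
\end{align*}
The integral tends to zero by dominated convergence. The last term tends to
zero uniformly in $t$, since $\{\omega_t:t\in[0,T]\}$ is compact in $L^2_x$.

As $\{I<\infty\}\subset\cA_0$, this proves that $\cK$ is compact in $\sE$. If
the second assertion failed, there would be
$\omega^n\in\cA_{1/n}\setminus\cO$ whose $\cE$-distance from $\cK$ tends to
zero. A subsequence would converge to a point of $\cK$ in $\cE$, hence in
$\sE$. This is impossible because $\cO$ is open.
\end{proof}

\section{Feedback Controls and Stability Results}\label{sec:feedback}

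This section is deterministic. Fix a solution $\omega^*\in\cE$ of
\eqref{eq:skeleton} with control $g\in L^2_t\cH$, and set $b:=K*\omega^*+g$.
Let $\chi:\R^2\to[0,1]$ be smooth and radial, with $\chi=1$ on $\{|\xi|\le1\}$
and $\chi=0$ on $\{|\xi|\ge2\}$. Given $\Lambda\ge0$ and $N\ge e^{\Lambda T}$,
put $N_t:=Ne^{-\Lambda t}\ge1$, and let $P_t$ be the Fourier multiplier with
symbol $\chi(\xi/N_t)-\chi(N^2\xi)$. The feedback is
\begin{align}\label{eq:feedback}
h_t(\omega):=P_tK*(\omega^*_t-\omega_t),\qquad\omega\in\cE.
\end{align}
The symbol of $P_t$ is supported in $\{N^{-2}\le|\xi|\le2N\}$, so
$\|P_tK*\rho\|_\cH\le C_N\|\rho\|_2$. Hence $h:\sE\to L^2_t\cH$ is bounded and
Lipschitz. We denote by $\cS_{N,\Lambda}$ the set of all $\omega\in\cE$ that
solve \eqref{eq:skeleton} with control $g+h(\omega)$. This set need not be a
singleton, but all its elements can be made close to $\omega^*$ at a small
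cost.

\begin{prop}\label{prop:track}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\alpha=0$, and for some $q\in[2,p]$ we have $\nabla g\in L^q_{t,x}$ and
$\gamma\le q/2-q/p$;
\item the hypotheses of Theorem~\ref{thm:general}(ii) hold.
\end{enumerate}
Then for every $\delta>0$ there are $N$ and $\Lambda$ such that
\begin{align*}
\|h(\omega)\|_{L^2_t\cH}<\delta\quad\text{and}\quad d(\omega,\omega^*)<\delta
\qquad\text{for all }\omega\in\cS_{N,\Lambda}.
\end{align*}
\end{prop}

The proof rests on two lemmas. With the unitary Fourier transform, define for
$n\ge1$
\begin{align*}
\|\rho\|_{[n]}^2:=\int_{\R^2}\min\{1,n^2|\xi|^{-2}\}\,|\hat\rho(\xi)|^2\,d\xi,
\qquad\text{so that}\qquad
\|\rho\|_{H^{-1}_x}\le\|\rho\|_{[n]}\le\|\rho\|_2.
\end{align*}
For $\omega\in\cS_{N,\Lambda}$ we write
\begin{align*}
\theta:=\omega-\omega^*,\qquad r_t:=(1-P_t)K*\theta_t,\qquad
e_t:=\|\theta_t\|_{[N_t]},\qquad\bar e:=\Big(\int_0^Te_t^2\,dt\Big)^{1/2}.
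\end{align*}
Note that $e_t\le2R$. Since $K*\omega+g+h(\omega)=b+r$, the field $b+r$ is
admissible and
\begin{align}\label{eq:two}
\partial_t\omega^*+b\cdot\nabla\omega^*=f,\qquad
\partial_t\omega+(b+r)\cdot\nabla\omega=f.
\end{align}
In the rest of this section, constants do not depend on $N$, $\Lambda$ or
$\omega\in\cS_{N,\Lambda}$.

\begin{lem}\label{lem:fourier}
For $\omega\in\cS_{N,\Lambda}$, $t\in[0,T]$ and $q\in[2,p]$ we have
\begin{gather}
N_t\|r_t\|_2\le e_t+C/N,\qquad N_t\|r_t\|_q\le C,\label{eq:residual}\\
\|h(\omega)\|^2_{L^2_t\cH}\le C\bar e+CN^{2\alpha}\log^{2\gamma}(2N)\,\bar e^{\,2}.
\label{eq:cost}
\end{gather}
\end{lem}

\begin{proof}
Split $r=r'+r''$, where $r'$ and $r''$ are obtained from $K*\theta$ through the
symbols $1-\chi(\xi/N_t)$ and $\chi(N^2\xi)$. By Plancherel's theorem,
$N_t\|r'_t\|_2\le e_t$. By the usual estimate for mollifiers and \eqref{eq:BS},
$N_t\|r'_t\|_q\le C\|\nabla K*\theta_t\|_q\le C$. Furthermore,
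\begin{align*}
\|r''_t\|_\infty\le C\|\theta_t\|_1\int_{|\xi|\le2}|\xi|^{-1}d\xi\le C.
\end{align*}
These bounds give $\|r_t\omega_t\|_1\le C$, and also
$\|b_t\theta_t\|_1\le C\|b_t\|_4$. By \eqref{eq:two},
$\theta_t=-\dvg\int_0^t(b\theta+r\omega)\,d\tau$, so
\begin{align}\label{eq:lowfreq}
|\hat\theta_t(\xi)|\le C|\xi|.
\end{align}
Hence the Fourier transform of $r''_t$ is bounded, and it is supported in
$\{|\xi|\le2N^{-2}\}$. It follows that
$\|r''_t\|_2+\|r''_t\|_\infty\le CN^{-2}$, which proves \eqref{eq:residual}.

Next,
$\|h_t(\omega)\|^2_\cH\le\int_{|\xi|\le2N_t}a_{\alpha,\gamma}^{-2}|\xi|^{-2}
|\hat\theta_t|^2\,d\xi$. The region $1\le|\xi|\le2N_t$ contributes at most
$CN^{2\alpha}\log^{2\gamma}(2N)\,e_t^2$. In the region $|\xi|\le1$ we use
\eqref{eq:lowfreq} where $|\xi|\le\lambda$, and obtain the bound
$C(\lambda^2+\lambda^{-2}e_t^2)$ for every $\lambda>0$. Its infimum is
$2Ce_t$. Integration in time gives \eqref{eq:cost}.
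\end{proof}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator in space, which is
bounded on $L^q_x$ for $q>1$. There is a universal constant $c$ such that every
$F\in W^{1,1}_{\rm loc}(\R^2)$ satisfies
\begin{align}\label{eq:lusin}
|F(x)-F(y)|\le c|x-y|\big(\mathcal M|\nabla F|(x)+\mathcal M|\nabla F|(y)\big)
\end{align}
at all Lebesgue points $x,y$, see \cite[Appendix A]{CDL08}. Put
$G:=c\,\mathcal M|\nabla b|$. Let $U$ and $V$ be the operators that
Lemma~\ref{lem:DL} associates with $b$ and $b+r$.

\begin{lem}\label{lem:moving}
Let $\Lambda>0$ and
$\Upsilon:=2\|(G-\Lambda/4)_+\|_{L^2_{t,x}}+\|N_tr_t\|_{L^2_{t,x}}$. There is a
universal constant $C_0$ such that, for all $\tau\in[0,T]$, $\rho\in L^2_x$ and
$M\ge0$,
\begin{align*}
\Big(\int_\tau^T\|(V_{\tau,t}-U_{\tau,t})\rho\|_{[N_t]}^2\,dt\Big)^{1/2}
\le C_0\Big(\sqrt T\,\|\rho\one_{\{|\rho|>M\}}\|_2+\frac M\Lambda\,\Upsilon\Big).
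\end{align*}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:track}, assuming
Lemma~\ref{lem:moving}]
We first choose the parameters so that $\bar e$ and $\|h(\omega)\|_{L^2_t\cH}$
tend to zero uniformly on $\cS_{N,\Lambda}$.

\emph{Step 1: Moving cutoff, case (a).}
Take $N=e^{\Lambda T}$ and let $\Lambda\to\infty$. By \eqref{eq:two} and
\eqref{eq:duhamel},
\begin{align*}
\theta_t=(V_{0,t}-U_{0,t})\oin+\int_0^t(V_{\tau,t}-U_{\tau,t})f_\tau\,d\tau.
\end{align*}
Apply Lemma~\ref{lem:moving} to $\oin$ with threshold $M$, and to $f_\tau$ with
threshold $M\|f_\tau\|_p$. With $C_1:=C_0(1+\|f\|_{L^1_tL^p_x})$, Minkowski's
inequality and \eqref{eq:residual} give
\begin{align}\label{eq:loop}
\bar e\le C_0\sqrt T\,\mathcal T(M)+\frac{C_1M}{\Lambda}
\Big(2\|(G-\Lambda/4)_+\|_{L^2_{t,x}}+\bar e+\frac CN\Big),
\end{align}
where
\begin{align*}
\mathcal T(M):=\|\oin\one_{\{|\oin|>M\}}\|_2
+\int_0^T\|f_\tau\one_{\{|f_\tau|>M\|f_\tau\|_p\}}\|_2\,d\tau.
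\end{align*}
For any function $F$, any $\lambda>0$ and any $n\ge2$,
\begin{align*}
\int_{\{|F|>\lambda\}}|F|^2\le\lambda^{2-n}\int_{\{|F|>\lambda\}}|F|^n.
\end{align*}
With $n=p$, this bounds the integrand in $\mathcal T(M)$ by
$M^{1-p/2}\|f_\tau\one_{\{|f_\tau|>M\|f_\tau\|_p\}}\|_p$. The term with $\oin$
is similar, and dominated convergence yields $\mathcal T(M)=o(M^{1-p/2})$ as
$M\to\infty$. By \eqref{eq:BS} and the assumption on $g$ we have
$G\in L^q_{t,x}$. The same inequality with $n=q$ then yields
$\|(G-\Lambda/4)_+\|_{L^2_{t,x}}=o(\Lambda^{1-q/2})$. Neither quantity depends
on $\omega$.

Choose $M:=\Lambda^{q/p}/(2C_1)$. Since $q\le p$, we have
$C_1M/\Lambda\le1/2$ for $\Lambda\ge1$, so $\bar e$ can be absorbed into the
left-hand side of \eqref{eq:loop}. We obtain
\begin{align}\label{eq:decay}
\bar e=o\big(\Lambda^{q/p-q/2}\big)\qquad\text{uniformly on }\cS_{N,\Lambda}.
\end{align}
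As $\alpha=0$ and $\gamma\le q/2-q/p$, \eqref{eq:cost} gives
$\|h(\omega)\|^2_{L^2_t\cH}\le C\bar e+C\Lambda^{2\gamma}\bar e^{\,2}\to0$.

\emph{Step 2: Fixed cutoff, case (b).}
Take $\Lambda=0$ and let $N\to\infty$. Set $q:=2/(1-\alpha)\in(2,p)$ and
$1/m:=1/2+1/q$. Since $\cH\subset H^{1+\alpha}_x\subset W^{1,q}_x$, we have
$\nabla b\in L^2_tL^q_x$. By weak continuity of $\omega^*$, we also have
$\oin\in H^s_x$. Let $\varrho$ be a standard mollifier at scale $1/N$. The
function $\psi:=\omega-\varrho*\omega^*$ solves
\begin{align*}
\partial_t\psi+(b+r)\cdot\nabla\psi=(f-\varrho*f)+S,\qquad
S:=\varrho*\dvg(b\omega^*)-(b+r)\cdot\nabla\varrho*\omega^*,
\end{align*}
and $S\in L^1_tL^2_x$ for each $N$. Because $\dvg b=0$, we can write, as in
\cite{DL89,CET94},
\begin{align*}
S(x)=\int\nabla\varrho(y)\cdot\big(b(x-y)-b(x)\big)
\big(\omega^*(x-y)-\omega^*(x)\big)\,dy-r(x)\cdot\nabla\varrho*\omega^*(x).
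\end{align*}
H\"older's inequality gives
$\|S_t\|_m\le CN^{-s}(\|\nabla b_t\|_q+N\|r_t\|_q)\|\omega^*_t\|_{H^s_x}$.
Hence $\|S\|_{L^1_tL^m_x}\le CN^{-s}$ by \eqref{eq:residual}.

Apply \eqref{eq:duhamel} to $\psi$, and use
$\|\rho-\varrho*\rho\|_2\le CN^{-s}\|\rho\|_{H^s_x}$ for
$\rho=\oin$, $f_\tau$, $\omega^*_t$. This gives
$\theta_t=\theta'_t+\theta''_t$ with
\begin{align*}
\theta'_t:=\int_0^tV_{\tau,t}S_\tau\,d\tau,\qquad
\|\theta'_t\|_m+\|\theta''_t\|_2\le CN^{-s}.
\end{align*}
Now $|\theta_t|\le\min\{|\theta_t|,|\theta'_t|\}+|\theta''_t|$. The minimum is
bounded by $CN^{-s}$ in $L^m_x$ and by $2R$ in $L^p_x$. By interpolation,
\begin{align*}
e_t\le\|\theta_t\|_2\le CN^{-s\vartheta},\qquad
\vartheta:=\frac{1/2-1/p}{1/m-1/p}=\frac{\alpha}{s_*}.
\end{align*}
Since $s\vartheta>\alpha$, the right-hand side of \eqref{eq:cost} tends to
zero.

\emph{Step 3: Convergence in $\sE$.}
Let $\omega^n\in\cS_{N_n,\Lambda_n}$, with parameters diverging as in Step 1 or
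Step 2. The controls $g+h(\omega^n)$ are bounded in $L^2_t\cH$, so
$\sup_nI(\omega^n)<\infty$. By Lemmas~\ref{lem:rate} and~\ref{lem:upgrade}, the
sequence is relatively compact in $\sE$. Its only limit point is $\omega^*$,
because $\|\omega^n-\omega^*\|_{L^2_tH^{-1}_x}\le\bar e\to0$. The sequence was
arbitrary, so $d(\omega,\omega^*)\to0$ uniformly on $\cS_{N,\Lambda}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moving}]
Let $X_t$ and $Y_t$ be the flows of $b$ and $b+r$ started at time $\tau$, and
set
\begin{align*}
Z_t(x):=N_t|Y_t(x)-X_t(x)|,\qquad z_t:=\frac{Z_t}{1+Z_t}\in[0,1).
\end{align*}

\emph{Step 1: Reduction to the flows.}
By duality, $\|\cdot\|_{[N_t]}$ is bounded by the supremum of the pairings with
functions $\varphi$ such that $\|\varphi\|_2\le1$ and
$\|\nabla\varphi\|_2\le N_t$. For such a $\varphi$ let
$\Phi:=|\varphi|+cN_t^{-1}\mathcal M|\nabla\varphi|$, so that $\|\Phi\|_2$ is
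bounded by a universal constant. By \eqref{eq:lusin}, outside a null set,
\begin{align*}
|\varphi(x)-\varphi(y)|\le\min\{1,N_t|x-y|\}\,\big(\Phi(x)+\Phi(y)\big).
\end{align*}
Both flows preserve the Lebesgue measure, and $\min\{1,Z_t\}\le2z_t$. Therefore
\begin{align*}
\langle(V_{\tau,t}-U_{\tau,t})\rho,\varphi\rangle
=\int\rho\,\big(\varphi(Y_t)-\varphi(X_t)\big)\,dx
\le4\|\rho z_t\|_2\|\Phi\|_2.
\end{align*}
Splitting $\rho$ at height $M$, we get, with $C$ universal,
\begin{align}\label{eq:dual}
\|(V_{\tau,t}-U_{\tau,t})\rho\|_{[N_t]}
\le C\big(\|\rho\one_{\{|\rho|>M\}}\|_2+M\|z_t\|_2\big).
\end{align}

\emph{Step 2: Damping by the moving scale.}
For almost every $x$, the map $t\mapsto Z_t(x)$ is absolutely continuous and
vanishes at $t=\tau$. By measure preservation and Fubini's theorem,
\eqref{eq:lusin} applies to $b_t$ at the points $X_t(x)$, $Y_t(x)$ for almost
every $(t,x)$. Since $\dot N_t=-\Lambda N_t$,
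\begin{align*}
\dot Z_t\le\big(G_t(X_t)+G_t(Y_t)-\Lambda\big)Z_t+N_t|r_t(Y_t)|
\le-\frac\Lambda2Z_t+F_t\,(1+Z_t),
\end{align*}
where
\begin{align*}
F_t:=(G_t(X_t)-\Lambda/4)_++(G_t(Y_t)-\Lambda/4)_++N_t|r_t(Y_t)|.
\end{align*}
Let $\Psi(Z):=\int_0^Zy(1+y)^{-2}dy\ge0$. Multiplying by $\Psi'(Z_t)$, we find
\begin{align*}
\frac d{dt}\Psi(Z_t)\le-\frac\Lambda2z_t^2+F_tz_t
\le-\frac\Lambda4z_t^2+\frac{F_t^2}\Lambda.
\end{align*}
Hence $\int_\tau^Tz_t^2\,dt\le4\Lambda^{-2}\int_\tau^TF_t^2\,dt$ for almost
every $x$. We integrate in $x$ and use measure preservation once more, to
obtain $\|z\|_{L^2((\tau,T)\times\R^2)}\le2\Upsilon/\Lambda$. The lemma follows
by taking the $L^2(\tau,T)$ norm in \eqref{eq:dual}.
\end{proof}

\begin{rmk}\label{rmk:alpha}
The decay \eqref{eq:decay} is a power of $\log N$. It compensates the
logarithmic weight in \eqref{eq:cost}, but not the factor $N^{2\alpha}$ when
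$\alpha>0$. This is the only reason why Theorem~\ref{thm:main} requires
$\alpha=0$.
\end{rmk}

\section{Large Deviations Principles}\label{sec:ldp}

Testing \eqref{eq:spde} against $\phi\in C^\infty_c([0,T]\times\R^2)$ and using
\eqref{eq:regime}, we find
\begin{align}\label{eq:mart}
L_\phi(\omega^\eps)=\eps M^\phi_T+o(1),\qquad
M^\phi_t:=\int_0^t\langle A_\eps\Pi(\omega^\eps_\tau\nabla\phi_\tau),d\cW_\tau\rangle.
\end{align}
The error term is bounded by the deterministic quantity
$C_\phi(\kappa_\eps+\|\oin^\eps-\oin\|_2)$.

\subsection{The upper bound}

\begin{lem}\label{lem:tight}
There are constants $c,C>0$ and compact sets $\cK_L\subset\cE$, $L\ge1$, such
that $\PP(\omega^\eps\notin\cK_L)\le C\exp(-cL^2/\eps^2)$ for all small $\eps$.
\end{lem}

\begin{proof}
Let $\{\varphi_j\}_{j\ge1}\subset C^\infty_c(\R^2)$ be dense in $L^2_x$, and
put
$y^j_t(\omega):=\langle\omega_t,\varphi_j\rangle
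-\int_0^t\langle f_\tau,\varphi_j\rangle\,d\tau$. By \eqref{eq:spde}, there are
constants $c_j$ independent of $\eps$ such that $y^j(\omega^\eps)$ is a
$c_j$-Lipschitz function plus $\eps c_j$ times a continuous martingale with
$1$-Lipschitz bracket. By a time change, the $C^{1/4}$ seminorm of this
martingale is at most that of a Brownian motion on $[0,T]$, which has Gaussian
tails. The set
\begin{align*}
\cK_L:=\big\{\omega\in\cE:\ [y^j(\omega)]_{C^{1/4}}\le c_j(T^{3/4}+jL)
\text{ for all }j\big\}
\end{align*}
is compact by the Arzel\`a--Ascoli theorem, and
$\PP(\omega^\eps\notin\cK_L)\le C\sum_j\exp(-cj^2L^2/\eps^2)$.
\end{proof}

\begin{prop}\label{prop:upper}
Under \eqref{eq:regime}, $I$ has compact sublevels in $\sE$ and
\eqref{eq:upper} holds.
\end{prop}

\begin{proof}
Compactness follows from Lemmas~\ref{lem:rate} and~\ref{lem:upgrade}. For
\eqref{eq:upper} we may assume $\inf_{\overline\Gamma}I>0$. Let
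$0<m<\inf_{\overline\Gamma}I$, and apply Lemma~\ref{lem:upgrade} with
$\cK=\{I\le m\}$ and $\cO=\sE\setminus\overline\Gamma$. By \eqref{eq:inA}, we
obtain a set $\cU\supset\{I\le m\}$, open in $\cE$, such that
$\PP(\omega^\eps\in\Gamma)\le\PP(\omega^\eps\notin\cU)$ for small $\eps$.

By Lemma~\ref{lem:rate}, the compact set $\cK_L\setminus\cU$ is covered by
finitely many of the open sets $\{J_\phi>m\}$. Since $\alpha_\eps\ge\alpha$,
the bracket of $M^\phi$ satisfies
$[M^\phi]_T\le\|A\Pi(\omega^\eps\nabla\phi)\|^2_{L^2_{t,x}}$. Hence
\eqref{eq:mart} gives
$J_\phi(\omega^\eps)\le\eps M^\phi_T-\frac12[M^\phi]_T+o(1)$. The random
variable $\exp(\eps^{-1}M^\phi_T-\frac12\eps^{-2}[M^\phi]_T)$ has mean one, so
\begin{align*}
\PP\big(J_\phi(\omega^\eps)>m\big)\le\exp\big(-\eps^{-2}(m-o(1))\big).
\end{align*}
Together with Lemma~\ref{lem:tight}, this bounds the left-hand side of
\eqref{eq:upper} by $-\min\{m,cL^2\}$. We let $L\to\infty$ and then
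$m\uparrow\inf_{\overline\Gamma}I$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Assume \eqref{eq:regime}. Let $\omega^*\in\cE$ solve \eqref{eq:skeleton} with
control $g$, and suppose that (a) or (b) of Proposition~\ref{prop:track} holds.
Then for every $\delta_0>0$,
\begin{align*}
\liminf_{\eps\downarrow0}\eps^2\log\PP\big(d(\omega^\eps,\omega^*)<\delta_0\big)
\ge-\tfrac12\|g\|^2_{L^2_t\cH}.
\end{align*}
\end{prop}

\begin{proof}
Fix $\delta\in(0,\delta_0)$, and let $N$ and $\Lambda$ be given by
Proposition~\ref{prop:track}. They stay fixed as $\eps\downarrow0$. Then
$\cS:=\cS_{N,\Lambda}$ is contained in
\begin{align*}
\cO:=\big\{\omega:\ d(\omega,\omega^*)<\delta,\
\|h(\omega)\|_{L^2_t\cH}<\delta\big\}.
\end{align*}
This set is open in $\sE$. It is Borel in $\cE$, because both functionals are
lower-semicontinuous there.

\emph{Step 1: A weak neighbourhood of $\cS$.}
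The set $\cS$ is the common zero set of the functionals
\begin{align*}
\Xi_\phi(\omega):=L_\phi(\omega)
-\int_0^T\langle g_t+h_t(\omega),\omega_t\nabla\phi_t\rangle\,dt.
\end{align*}
These are continuous on $\cE$. Indeed, if $\omega^n\to\omega$ in $\cE$, then
$h_t(\omega^n)\to h_t(\omega)$ weakly in $H^1_x$, hence strongly in
$L^2_{\rm loc}$. So $\cS$ is closed. It lies in a sublevel of $I$ because $h$
is bounded, and is therefore compact. Lemma~\ref{lem:upgrade} provides $\eta>0$
and $\cU\supset\cS$, open in $\cE$, with $\cU\cap\cA_\eta\subset\cO$.

\emph{Step 2: Change of measure.}
The $\HH$-valued process $v^\eps_t:=A^{-1}(g_t+h_t(\omega^\eps))$ is
progressively measurable, and $\|v^\eps\|_{L^2_{t,x}}\le C_*$ for a
deterministic $C_*$ independent of $\eps$. Define
$d\QQ^\eps:=\mathcal D^\eps\,d\PP$, where
\begin{align*}
\mathcal D^\eps:=\exp\Big(\frac1\eps\int_0^T\langle v^\eps_t,d\cW_t\rangle
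-\frac1{2\eps^2}\|v^\eps\|^2_{L^2_{t,x}}\Big),
\qquad\EE[(\mathcal D^\eps)^2]\le\exp(C_*^2/\eps^2).
\end{align*}
By Girsanov's theorem, $\QQ^\eps$ is a probability measure equivalent to $\PP$,
under which $\widetilde\cW:=\cW-\eps^{-1}\int_0^\cdot v^\eps_t\,dt$ is a
cylindrical Wiener process. From \eqref{eq:mart},
\begin{align*}
\Xi_\phi(\omega^\eps)
=\eps\int_0^T\langle A_\eps\Pi(\omega^\eps_t\nabla\phi_t),d\widetilde\cW_t\rangle
+\int_0^T\langle(A_\eps-A)v^\eps_t,\omega^\eps_t\nabla\phi_t\rangle\,dt+o(1).
\end{align*}
The first term has variance $O(\eps^2)$ under $\QQ^\eps$. The symbol of
$A_\eps-A$ is bounded in modulus by
$(\alpha_\eps-\alpha)\langle\xi\rangle^{-1}\log\langle\xi\rangle
\le\alpha_\eps-\alpha$, so the second term tends to zero uniformly. Hence
$\QQ^\eps(\Xi_\phi(\omega^\eps)>1)\to0$ for every $\phi$.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:tight}, we can fix $L$ so
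large that $\QQ^\eps(\omega^\eps\notin\cK_L)\to0$. Since $\Xi_\phi$ is linear
in $\phi$, the open sets $\{\Xi_\phi>1\}$ cover $\cE\setminus\cS$. Finitely
many of them cover $\cK_L\setminus\cU$. It follows that
$\QQ^\eps(\omega^\eps\in\cU)\to1$, and then \eqref{eq:inA} and Step 1 give
$\QQ^\eps(\omega^\eps\in\cO)\to1$.

\emph{Step 3: End of the proof.}
By Step 2 and Chebyshev's inequality, the event
\begin{align*}
\Omega_\eps:=\{\omega^\eps\in\cO\}\cap
\Big\{\eps\int_0^T\langle v^\eps_t,d\widetilde\cW_t\rangle\le\delta\Big\}
\end{align*}
satisfies $\QQ^\eps(\Omega_\eps)\to1$. On this event,
\begin{align*}
\eps^2\log\mathcal D^\eps
=\eps\int_0^T\langle v^\eps_t,d\widetilde\cW_t\rangle
+\tfrac12\|v^\eps\|^2_{L^2_{t,x}}
\le\delta+\tfrac12\big(\|g\|_{L^2_t\cH}+\delta\big)^2=:m_\delta.
\end{align*}
Therefore
\begin{align*}
\PP\big(d(\omega^\eps,\omega^*)<\delta_0\big)\ge\PP(\Omega_\eps)
\ge\exp(-m_\delta/\eps^2)\,\QQ^\eps(\Omega_\eps).
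\end{align*}
We let $\eps\downarrow0$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Proposition~\ref{prop:upper}, only \eqref{eq:lower} remains. It is trivial
if $I(\omega^*)=\infty$. Otherwise let $g$ be an optimal control for
$\omega^*$, which exists by Lemma~\ref{lem:rate}. We check that
Proposition~\ref{prop:lower} applies. In Theorem~\ref{thm:main}, condition (a)
holds with $q=2$, since $\cH\subset H^1_x$. In
Theorem~\ref{thm:general}(i) we have $g=0$, and (a) holds with $q=p$.
Theorem~\ref{thm:general}(ii) is condition (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:selection}]
The set $\mathcal Z=\{I=0\}$ is compact in $\sE$, hence separable. So
$\{d(\cdot,\mathcal Z)\ge\delta\}$ is closed in $\sE$ and Borel in $\cE$. The
infimum of $I$ over this set is positive, by compactness of the sublevels, and
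the first claim follows from \eqref{eq:upper}. Claim (i) is
Theorem~\ref{thm:general}(i).

For (ii) we use the following case of \cite[Theorem 1.1]{CFMS25}. For every
$\sigma\in[0,2)$ there are $T>0$ and $f\in L^1_tW^{\sigma,1}_x$ such that
\eqref{eq:euler} with $\oin=0$ has uncountably many solutions in
$L^\infty_tW^{\sigma,1}_x$. Given $\alpha\in(0,1)$, choose $p>2/(1-\alpha)$,
then $s\in(\max\{s_*,1-2/p\},1)$, and then $\sigma\in(1+s,2)$. We have
$W^{\sigma,1}_x\subset L^1_x\cap H^s_x\subset L^1_x\cap L^p_x$, so
Theorem~\ref{thm:general}(ii) applies to each of these solutions.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:wp}}

Write $a:=a_{\alpha,\gamma}$. By the Yamada--Watanabe theorem \cite{Kur07}, it
suffices to construct a solution satisfying \eqref{eq:apriori} on some
probability space, and to prove pathwise uniqueness.

\subsection{Existence}
Choose a basis of $\HH$ whose elements have compactly supported Fourier
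transforms, so that each $\sigma_k$ is smooth and bounded. Let $\varrho_n$ be a
mollifier at scale $1/n$, and let $f^n_t:=f_t\one_{\{\|f_t\|_2\le n\}}$.
Consider
\begin{align*}
d\omega^n+u^n\cdot\nabla\omega^n\,dt
+\eps\sum_{k\le n}\sigma_k\cdot\nabla\omega^n\,dW^k
=\big((\kappa+\tfrac1n)\Delta\omega^n+f^n\big)\,dt,
\end{align*}
with datum $\oin$ and delayed drift
$u^n_t:=\varrho_n*K*\omega^n_{(t-1/n)_+}$. On successive intervals of length
$1/n$ this is a linear equation with adapted, divergence-free coefficients.
The drift is bounded, by the estimate below applied on the previous interval.
The equation is coercive, since
$\eps^2\sum_k\sigma_k\otimes\sigma_k\le2\kappa\,\mathrm{Id}$. It therefore has
a solution in $C_tL^2_x\cap L^2_tH^1_x$, see \cite{KR81}.

Let $\beta\in C^2(\R)$ be convex, with $\beta(0)=\beta'(0)=0$ and $\beta''$
bounded. In It\^o's formula for $\int\beta(\omega^n)\,dx$ (see \cite{Kry13}),
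the transport terms vanish and the second order terms have non-positive sum.
Thus
\begin{align*}
\int\beta(\omega^n_t)\,dx\le\int\beta(\oin)\,dx
+\int_0^t\langle\beta'(\omega^n_\tau),f^n_\tau\rangle\,d\tau.
\end{align*}
The choice $\beta(y)=y^2$ gives the second bound in \eqref{eq:apriori}, with
$f^n$ in place of $f$. For the first bound we approximate $|y|^q$ from below by
such functions with $|\beta'|\le q\beta^{1-1/q}$. For $q=1$ one can take
$(y^2+j^{-2})^{1/2}-j^{-1}$. For $q=p$ one can continue $|y|^p$ beyond $|y|=j$
by its second order Taylor polynomial.

The argument of Lemma~\ref{lem:tight} shows that the laws of $\omega^n$ are
tight in $\cE$. By Skorokhod's theorem we may assume that, along a subsequence
and on a new probability space, $\omega^n$ and the driving Brownian motions
converge almost surely. If $\omega$ is the limit, then
$\omega^n_{(t-1/n)_+}\to\omega_t$ in $\mathcal B$. By \eqref{eq:compact},
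$u^n_t\to K*\omega_t$ in $L^2_{\rm loc}$, and the stochastic integrands in the
weak formulation converge in $L^2_t\HH$. Hence the stochastic integrals
converge in probability, and $\omega$ solves \eqref{eq:spde}. The bounds
\eqref{eq:apriori} pass to the limit by weak lower-semicontinuity.

\subsection{Pathwise uniqueness}
We follow the energy method of \cite{CM23}, with the nonlinearity arranged as
in \cite{BG26}. Let $\omega^1,\omega^2$ be solutions with the same datum and
the same noise. Set $\theta:=\omega^1-\omega^2$, $u^1:=K*\omega^1$ and
$w:=K*\theta$. Then
\begin{align*}
w_t=\int_0^t\big(\kappa\nabla^\perp\theta-\Pi(u^1\theta+w\omega^2)^\perp\big)\,d\tau
-\eps\sum_k\int_0^t\Pi(\theta\sigma_k^\perp)\,dW^k.
\end{align*}
Indeed, $u^1\theta+w\omega^2$ is bounded in $L^{4/3}_x\subset H^{-1}_x$, and
$\sum_k\|\theta\sigma_k\|_2^2\le C\|\theta\|_2^2$. So the right-hand side is a
square integrable, divergence-free process in $H^{-1}_x$. Its curl is $\theta$,
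because $\curl F^\perp=\dvg F$, and hence it equals $w$. Since $\theta$ is
bounded in $L^2_x$, we get $w\in L^2(\Omega;L^\infty_tH^1_x)$. It\^o's formula
for $\|w\|_2^2$ in the triple $H^1_x\subset L^2_x\subset H^{-1}_x$ therefore
applies \cite{KR81}.

We have $w\cdot w^\perp=0$ and
$\theta w^\perp=w\cdot\nabla w-\frac12\nabla|w|^2$. By \eqref{eq:BS} and
Sobolev embedding, the nonlinear term contributes
\begin{align*}
-2\int\nabla u^1:w\otimes w\,dx\le C\|w\|_{2p/(p-1)}^2
\le C\int|\zeta|^{2/p}|\hat w(\zeta)|^2\,d\zeta.
\end{align*}
The term $\kappa\nabla^\perp\theta$ contributes
$-2\kappa\|\theta\|_2^2\le-\eps^2(8\pi^2)^{-1}\|a\|_2^2\|\theta\|_2^2$. For the
quadratic variation, Parseval's identity gives
\begin{align*}
\sum_k\|\Pi(\theta\sigma_k^\perp)\|_2^2
&=\frac1{4\pi^2}\iint a(\xi)^2
\frac{(\zeta\cdot\xi^\perp)^2}{|\zeta-\xi|^2|\xi|^2}\,
|\hat\theta(\zeta)|^2\,d\xi\,d\zeta\\
&=\frac1{8\pi^2}\iint a(\xi)^2\min\Big\{1,\frac{|\zeta|^2}{|\xi|^2}\Big\}\,
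|\hat\theta(\zeta)|^2\,d\xi\,d\zeta.
\end{align*}
In the last step we averaged over the direction of $\xi$, using that $a$ is
radial and that
$\int_0^{2\pi}\sin^2y\,(1+\lambda^2-2\lambda\cos y)^{-1}dy=\pi$ for
$0\le\lambda<1$. Adding the three contributions,
\begin{align*}
\EE\|w_t\|_2^2\le\EE\int_0^t\!\!\int
\Big(C|\zeta|^{2/p}-\frac{\eps^2}{8\pi^2}|\zeta|^2\Theta(\zeta)\Big)
|\hat w_\tau(\zeta)|^2\,d\zeta\,d\tau,
\end{align*}
where
$\Theta(\zeta):=\int_{|\xi|>|\zeta|}a(\xi)^2(1-|\zeta|^2/|\xi|^2)\,d\xi\ge0$.
Restricting this integral to $2|\zeta|<|\xi|<3|\zeta|$ shows that
$\Theta(\zeta)\ge c|\zeta|^{-2\alpha}\log^{-2\gamma}|\zeta|$ for
$|\zeta|\ge2$. Since $2-2\alpha>2/p$, the expression in parentheses is bounded
from above. Gronwall's lemma gives $w=0$, and so $\omega^1=\omega^2$.\qed

\end{document}
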